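\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\SX}{\mathcal{X}}
\newcommand{\SY}{\mathcal{Y}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\baselineskip=15pt

\title[Irregular isomonodromy and stability in every rank]{Irregular isomonodromic deformations and stability in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


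\begin{abstract}
Let $\nabla$ be an irreducible meromorphic connection on a vector bundle of rank $r$ and degree zero over a compact Riemann surface of genus $g$. We assume that $\nabla$ has a pole of order at least two, and that the leading coefficient at each such pole has distinct eigenvalues. We show that the general bundle in the universal isomonodromic deformation is semistable if $g\geq 1$, and stable if $g\geq 2$. There is no restriction on $r$, whereas for regular singularities a restriction is known to be necessary. Moreover, if the pointed curve is kept fixed and only the $N$ irregular times vary, the unstable locus has codimension at least $\min\{g+1,N/4\}$. This bound is attained in rank two. Generic (semi)stability holds more generally whenever the degree is within $g$ of a multiple of $r$.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann--Hilbert problem asks for a connection with prescribed monodromy on the trivial bundle over the sphere. In higher genus the trivial bundle is replaced by semistable bundles of degree zero \cite{EV}. Since the monodromy data stay meaningful when the curve and the poles move, one is led to the following question.

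\emph{Given an irreducible meromorphic connection, is the vector bundle underlying its general isomonodromic deformation semistable, or even stable?}

In rank two this was studied by Bolibruch \cite{Bol} and settled by Heu \cite{He}. Biswas, Heu and Hurtubise considered arbitrary reductive groups, first with logarithmic poles \cite{BHH1}, and then with irregular poles having regular semisimple leading term \cite{BHH2}. Theorem 1.3 of \cite{BHH2} asserts that semistability fails only in codimension at least $g$, and stability only in codimension at least $g-1$. In that generality the assertion is false:

\begin{theorem}[{Landesman--Litt \cite[Corollaries 1.3.3 and 1.3.6]{LL}}]
\mbox{}
\begin{enumerate}
\item Every curve of genus $g\geq 2$ carries an irreducible flat vector bundle whose isomonodromic deformations to nearby curves are never semistable.
\item For an irreducible connection with regular singularities and of rank $r<2\sqrt{g+1}$, the general isomonodromic deformation is semistable.
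\end{enumerate}
\end{theorem}

Ramirez-Cote \cite{RC} has since obtained parabolic stability for $r<2\sqrt g$, again for regular singularities. The argument of \cite{BHH2} has the same gap whether or not irregular poles are present (see Section \ref{sec:curve}). However, the connections in part (1) have no poles. They leave open the case that is the subject of \cite{BHH2}, in which some pole really is irregular. We will see that in degree zero a single such pole removes every restriction on the rank.

Let $X$ be a compact connected Riemann surface of genus $g\geq 1$, with canonical bundle $K$, and let $D=\sum_{i=1}^m n_ip_i$ be an effective divisor. Let $E$ be a holomorphic vector bundle on $X$ of rank $r\geq 2$ and degree $d$, with a connection
$$
\nabla\,:\,E\longrightarrow E\otimes K(D).
$$
We assume throughout that:
\begin{itemize}
\item at least one $n_i$ is greater than $1$;
\item at each $p_i$ with $n_i>1$, the leading coefficient of $\nabla$ has $r$ distinct eigenvalues;
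\item $\nabla$ is irreducible, meaning that it preserves no nonzero proper subbundle.
\end{itemize}
The last condition holds if the monodromy representation is irreducible. Nothing is required at the simple poles. Set
$$
N=r\sum_{i=1}^m(n_i-1),\qquad \delta=\min_{n\in\mathbb Z}|d-nr| .
$$

Let $(E_t,\nabla_t)_{t\in\ST}$ be the universal isomonodromic deformation. Its base $\ST$ maps to the Teichm\"uller space $\mathrm{Teich}_{g,m}$. The fibers have dimension $N$, and parametrize the irregular types on a fixed pointed curve. Let
$$
\SY\subset\SY'\subset\ST
$$
be the closed analytic subsets where $E_t$ is not semistable, respectively not stable.

\begin{theorem}\label{thm:general}
Assume that $\delta\leq g$.
\begin{enumerate}
\item The set $\SY$ is nowhere dense in $\ST$.
\item If $g\geq 2$, then $\SY'$ is nowhere dense in $\ST$.
\end{enumerate}
In particular these conclusions hold in degree zero for every rank, and in every degree for $r\leq 2g+1$.
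\end{theorem}

Our second result concerns codimensions. It applies to every pointed curve, however special, and does not require deforming it.

\begin{theorem}\label{thm:codim}
Let $T$ be any fiber of $\ST\to\mathrm{Teich}_{g,m}$.
\begin{enumerate}
\item If $\delta=0$, then
\begin{align*}
\codim_T(\SY\cap T)&\geq\min\{g+1,\,N/4\},\\
\codim_T(\SY'\cap T)&\geq\min\{g-1,\,N/4-1\}.
\end{align*}
\item If $1\leq\delta\leq g$, then
$$
\codim_T(\SY'\cap T)\geq\min\{g+1-\delta,\,(N-2\delta)/4\}.
$$
\end{enumerate}
Consequently the same bounds hold for the codimensions of $\SY$ and $\SY'$ in $\ST$.
\end{theorem}

Thus, for $\mathrm{SL}(r,\C)$, the bounds $g$ and $g-1$ stated in \cite{BHH2} are correct as soon as $N\geq 4g-3$, and they then hold fiber by fiber. This includes all ranks $r\geq 4g-3$. For $N>4g$ the first bound improves to $g+1$. In Section \ref{sec:example} we show that $\min\{g+1,N/4\}$ is attained for every $g$ and every $N$ divisible by $4$. For $\delta=0$ and any $N$, the codimension of $\SY'$ in $\ST$ tends to infinity with $g$, uniformly in the rank (Corollary \ref{cor:uniform}).

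This does not decide the statement of \cite{BHH2} in all irregular cases. We do not treat $\delta>g$ or general reductive groups, and we do not obtain the codimensions $g$ and $g-1$ when $N<4g-3$.

Here is an outline of the proof. A destabilizing subbundle $F\subset E$ gives a complete family of pairs of sections of $F\otimes A$ and $(E/F)^*\otimes K\otimes A^{-1}$, as the line bundle $A$ varies. Each pair defines a covector that obstructs the deformation of $F$. If $F$ survives in small codimension, the covector must vanish for many pairs. This is not a contradiction at first order. By differentiating to higher order, we show that for fixed $A$ such pairs exist only along subvarieties of $T$ of dimension at most $N/2$.

Several ingredients come from earlier work. Twisting by line bundles and counting dimensions of Brill--Noether loci was used by Beauville \cite{Be} to study the stability of direct images, in a comparable range of degrees. The argument with products of sections is the one behind the theorems of Clifford and Martens \cite{ACGH}. That differentiation in the times raises pole orders is the basic property of Baker functions \cite{SW}. Section \ref{sec:curve} follows \cite{BHH1,BHH2,LL}; it is needed only for ranks at most four and for Corollary \ref{cor:uniform}.

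\section{The family and its times}\label{sec:family}

The manifold $\ST$ parametrizes pointed curves together with irregular types, the exponents of formal monodromy being fixed \cite[Section 2]{BHH2}. All our assertions are local on $\ST$.

Let $\alpha$ run over the pairs consisting of a point $p_i$ with $n_i>1$ and an eigenvalue of the leading coefficient there. Put $m_\alpha=n_i-1$, so that $N=\sum_\alpha m_\alpha$. In a formula indexed by $\alpha$, the letter $z$ denotes a coordinate centered at the corresponding point. An irregular type is a collection of polar parts
$$
q_\alpha=\sum_{j=1}^{m_\alpha}t_{\alpha,j}\,z^{-j},
$$
whose coefficients $t_{\alpha,m_\alpha}$ at any one point are distinct. On a fiber $T$ we keep the coordinates $z$ fixed. The \emph{times} $t_{\alpha,j}$ are then local coordinates on $T$.

The universal isomonodromic deformation is a vector bundle $\SE$ on the universal curve $\SX\to\ST$, with a flat meromorphic connection $\nabla$. This connection is holomorphic away from the sections $p_i$, and logarithmic along those with $n_i=1$. Along each of the others, locally on $\ST$, the formal completion of $\SE$ has a basis $(e_\alpha)$ with
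\begin{equation}\label{normal}
\nabla e_\alpha=\Big(\mathrm{d}q_\alpha+\lambda_\alpha\frac{\mathrm{d}z}{z}\Big)e_\alpha .
\end{equation}
Here $\mathrm d$ is the differential on $\SX$, and the $\lambda_\alpha$ are constants. See \cite{JMU}, \cite{Ma} and \cite[Theorem 7.2 and Appendix]{Boa}. Invariant subbundles are determined by the monodromy and Stokes data, so every $\nabla_t$ is irreducible.

If $(E,\nabla)$ comes from an $\mathrm{SL}(r,\C)$--connection, this family is locally the tensor product of its trace-free deformation with a family of rank one. The codimensions that we consider are therefore the same for both.

A local section $s$ of $\SE$ has formal components $s_\alpha$, defined by $s=\sum s_\alpha e_\alpha$. Sections of $\SE^*$ have components in the dual basis. We use the same notation after twisting by a line bundle trivialized near the poles. For a collection $u=(u_\alpha)$ of nonnegative integers, let $\SE[u]\subset\SE$ be the subsheaf defined by the conditions $\ord_z s_\alpha\geq u_\alpha$. It is locally free, with formal basis $z^{u_\alpha}e_\alpha$. So it is again the universal isomonodromic deformation of a connection satisfying our assumptions, with the same base. The same is true of $\SE^*$.

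Over a fiber $T$ the universal curve is $X\times T$, where from now on $X$ denotes the curve under consideration. Let $\xi$ be a vector field on a submanifold of $T$, and let $A$ be a fixed line bundle on $X$. Then $\nabla_\xi$ acts on meromorphic sections of $\SE\otimes A$. It creates poles only at the irregular points, and by \eqref{normal} it acts there by
\begin{equation}\label{action}
(\nabla_\xi s)_\alpha=\xi(s_\alpha)+\xi(q_\alpha)\,s_\alpha .
\end{equation}

Finally, write $\mu$ for the slope. Call a nonzero proper subbundle $F\subset E$ \emph{extremal} if it maximizes $\deg F-\mu(E)\rk F$ among such subbundles. If $E$ is not stable and $F$ is extremal, then
\begin{equation}\label{extremal}
\mu_{\min}(F)\geq\mu(E)\geq\mu_{\max}(E/F),
\end{equation}
and $E$ is semistable exactly when $\mu(F)=\mu(E)$.

We will use a standard consequence of the properness of relative Quot spaces. Any irreducible analytic subset of $\ST$ has a nonempty smooth open subset $B$ over which $\SE$ has a subbundle $\SF$ with extremal fibers. Likewise, if all the $E_t$ over an open set have a subbundle of given rank and degree, then such subbundles can be chosen holomorphically over a smaller open set.

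\section{Deforming a pair of sections}

\begin{lemma}\label{lem:nonzero}
Let $A$ be a line bundle on $X$. Every formal component of a nonzero meromorphic section of $E_t\otimes A$, or of $E_t^*\otimes A$, is nonzero.
\end{lemma}

\begin{proof}
After trivializing $A$ meromorphically, we may take $A=\SO_X$. The meromorphic sections $s$ of $E_t$ with $s_\alpha=0$ form a vector space over $\C(X)$, which is preserved by $\nabla_t$ because of \eqref{normal}. It is a proper subspace, since the meromorphic sections span the completion over $\C((z))$. By irreducibility it is zero. The dual connection is irreducible as well.
\end{proof}

Fix a fiber $T$ and a component $J$ of $\Pic(X)$. For $(t,A)\in T\times J$, consider nonzero sections
$$
s\in\HH^0(X,E_t\otimes A),\qquad \sigma\in\HH^0(X,E_t^*\otimes K\otimes A^{-1}),
$$
and put $\omega_\alpha=s_\alpha\sigma_\alpha\in\C[[z]]\,\mathrm dz$. We call the pair $(s,\sigma)$ \emph{critical} if
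$$
\ord\omega_\alpha\geq m_\alpha\qquad\text{for all }\alpha .
$$
Let $\SC\subset T\times J$ be the set of points at which a critical pair exists. It is the union, over all $u,u'\geq 0$ with $u_\alpha+u'_\alpha=m_\alpha$, of the sets where both
\begin{equation}\label{two}
\HH^0(X,E_t[u]\otimes A)\quad\text{and}\quad \HH^0(X,E_t^*[u']\otimes K\otimes A^{-1})
\end{equation}
are nonzero. Hence $\SC$ is a closed analytic subset.

\begin{proposition}\label{prop:half}
Every fiber of $\SC\to J$ has dimension at most $N/2$. In particular,
$$
\dim\SC\leq g+N/2 .
$$
\end{proposition}

\begin{proof}
Fix $A$, and take an irreducible component of the fiber over $A$. It has a smooth connected open subset $B$ on which, for some $u$ and $u'$, both spaces \eqref{two} have constant positive dimension. After shrinking $B$, Grauert's theorem provides critical pairs $(s,\sigma)$ depending holomorphically on $t\in B$. By Lemma \ref{lem:nonzero}, we may also assume that the orders of all $s_\alpha$ and $\sigma_\alpha$ are finite and independent of $t$. Write $o_\alpha=\ord\omega_\alpha$.

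Let $d_\alpha$ be the largest $j$ such that $t_{\alpha,j}$ is not constant on $B$, and let $d_\alpha=0$ if there is none. Then $d_\alpha\leq m_\alpha\leq o_\alpha$. We prove that
\begin{equation}\label{ind}
\dim B\leq\frac12\sum_\alpha d_\alpha
\end{equation}
for every connected locally closed submanifold $B\subset T$ carrying such a pair. The proof is by induction on $\sum d_\alpha$. If this sum is zero, then $B$ is a point.

Otherwise, let $l$ be the least integer such that $l d_\alpha>o_\alpha$ for some $\alpha$. Then $l\geq 2$, and
\begin{equation}\label{least}
(l-1)d_\alpha\leq o_\alpha\qquad\text{for all }\alpha .
\end{equation}
Take local vector fields $\xi_1,\dots,\xi_l$ on $B$. For each $t$, the expression
$$
\langle\nabla_{\xi_1}\cdots\nabla_{\xi_l}s,\,\sigma\rangle
$$
is a meromorphic one-form on $X$, with poles only at the irregular points. Expand it there using \eqref{action}. The contribution of $\alpha$ consists of $\xi_1(q_\alpha)\cdots\xi_l(q_\alpha)\,\omega_\alpha$ and of other terms. Each of the other terms is a product of $\sigma_\alpha$, of $s_\alpha$ or one of its derivatives along $B$, and of at most $l-1$ derivatives of $q_\alpha$ along $B$. Such a derivative of $q_\alpha$ has a pole of order at most $d_\alpha$. By \eqref{least}, the other terms have no pole. The residue theorem therefore gives
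\begin{equation}\label{res}
\sum_\alpha\Res\big(\xi_1(q_\alpha)\cdots\xi_l(q_\alpha)\,\omega_\alpha\big)=0 .
\end{equation}

Shrinking $B$ does not change the $d_\alpha$. So we may assume that there is a vector field $\eta$ on $B$ such that $\eta(t_{\alpha,d_\alpha})$ is nowhere zero whenever $d_\alpha>0$. Take $\xi_3=\dots=\xi_l=\eta$. For $d_\alpha>0$, the form $\theta_\alpha=\eta(q_\alpha)^{l-2}\omega_\alpha$ has order exactly $o_\alpha-(l-2)d_\alpha$. Equation \eqref{res} becomes
\begin{equation}\label{form}
\sum_\alpha\ \sum_{j,j'=1}^{d_\alpha}\Res(z^{-j-j'}\theta_\alpha)\;\xi_1(t_{\alpha,j})\,\xi_2(t_{\alpha,j'})=0 .
\end{equation}

Put $\rho_\alpha=\max\{0,\,ld_\alpha-o_\alpha\}$ and $\rho=\sum\rho_\alpha$. Then $\rho>0$, and $\rho_\alpha\leq d_\alpha$ by \eqref{least}. The residue in \eqref{form} is zero if $j+j'\leq 2d_\alpha-\rho_\alpha$. It is nonzero if $\rho_\alpha>0$ and $j+j'=2d_\alpha-\rho_\alpha+1$. Hence \eqref{form} involves only the $\rho$ times
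$$
t_{\alpha,j},\qquad d_\alpha-\rho_\alpha<j\leq d_\alpha .
$$
In these variables it is a nondegenerate symmetric bilinear form, because each block is triangular with respect to its antidiagonal, and the antidiagonal entries are nonzero.

Let $\pi:B\to\C^\rho$ be the map given by these times. At every point the image of $\mathrm d\pi$ is isotropic for a nondegenerate form, so $\pi$ has rank at most $\rho/2$. Near a point of maximal rank, a fiber of $\pi$ is a connected submanifold $B_1$ with
$$
\dim B_1\geq\dim B-\rho/2 .
$$
The integers attached to $B_1$ are at most $d_\alpha-\rho_\alpha$. By induction, $\dim B_1\leq\frac12\sum d_\alpha-\rho/2$. This proves \eqref{ind}, and the proposition follows since $\sum d_\alpha\leq N$.
\end{proof}

\section{Deformations of subbundles}

In this section $B$ is a connected locally closed submanifold of $\ST$, and $\SF$ is a subbundle of $\SE$ over $B$. Its fibers have rank $k$, with $0<k<r$, and degree $f$. At a point $t\in B$ we write
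$$
F=F_t,\qquad Q=E_t/F_t,\qquad V=F^*\otimes Q .
$$

\subsection{Moving the irregular type}

Suppose that $B$ lies in a fiber $T$. For $\xi\in\mathrm T_tB$, the operator $\nabla_\xi$ induces an $\SO_X$--linear map
$$
\phi_\xi\,:\,F\longrightarrow Q\big(\textstyle\sum_i(n_i-1)p_i\big).
$$
By \eqref{action}, its polar part is induced by the diagonal matrix $(\xi(q_\alpha))$. Regard $\psi\in\HH^0(X,V^*\otimes K)$ as a section of $\mathrm{End}(E_t)\otimes K$, and let $\psi_{\alpha\alpha}$ be its diagonal entries. The residue theorem for the one-form $\langle\phi_\xi,\psi\rangle$ gives
$$
\sum_\alpha\Res\big(\xi(q_\alpha)\,\psi_{\alpha\alpha}\big)=0 .
$$
In other words, the linear map
\begin{equation}\label{conormal}
\Lambda:\HH^0(X,V^*\otimes K)\longrightarrow\mathrm T^*_tT,\qquad
\psi\longmapsto\sum_{\alpha,j}\Res(z^{-j}\psi_{\alpha\alpha})\,\mathrm dt_{\alpha,j},
\end{equation}
takes its values in the conormal space of $B$.

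We need two classical facts. Let $G$ be any nonzero vector bundle on $X$, and let $J$ be a component of $\Pic(X)$ on which $\chi(G\otimes A)=a$. Consider the locus
$$
\{A\in J\ \mid\ \HH^0(X,G\otimes A)\neq0\},
$$
which is all of $J$ if $a\geq1$.
\begin{itemize}
\item If $1-g\leq a\leq 0$, it is nonempty, of dimension at least $g-1+a$. This is Ghione's theorem \cite{Gh}; see also \cite[Section 7.2]{La}.
\item If $a=0$, it is either $J$ or the support of a divisor algebraically equivalent to $\rk(G)$ times the theta divisor \cite{Ra}. Such a divisor is ample.
\end{itemize}

\begin{proposition}\label{prop:main}
Let $B\subset T$ have codimension $c$ in $T$. For an integer $n$, put
$$
a=f-nk,\qquad b=n(r-k)-(d-f),
$$
$$
\eps=\max\{0,1-a\}+\max\{0,1-b\}.
$$
Assume that $a\geq1$, or that $b\geq 1$, or that $a=b=0$. Then
$$
c\geq\min\{g+1-\eps,\ (N-2\eps)/4\}.
$$
\end{proposition}

\begin{proof}
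Put $w=g-\eps$. We may assume that $c\leq w$. Let $J=\Pic^{g-1-n}(X)$, and fix $t\in B$. For $A\in J$ we have
$$
\chi(F\otimes A)=a,\qquad\chi(Q^*\otimes K\otimes A^{-1})=b .
$$
Let $W\subset J$ be the locus where both bundles have a nonzero section. By the facts just recalled, $W$ is nonempty and $\dim W\geq w$.

We claim that the fiber $\SC_t\subset J$ is nonempty and has dimension at least $w-c$. Suppose not. Cut a $w$--dimensional subvariety of $W$ by $w-c$ general hyperplanes, in some projective embedding of $J$. This gives a projective variety $W'\subset W$ of dimension $c$ that is disjoint from $\SC_t$.

Let $Z$ be the space of triples $(A,[s],[\sigma])$, where $A\in W'$, and $s$ and $\sigma$ are nonzero sections of $F\otimes A$ and $Q^*\otimes K\otimes A^{-1}$. It is closed in a product of two Quot schemes, so it is projective. It maps onto $W'$, so $\dim Z\geq c$. The morphism
$$
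Z\longrightarrow\mathbb P\,\HH^0(X,V^*\otimes K),\qquad (A,[s],[\sigma])\longmapsto[s\otimes\sigma],
$$
has finite fibers. Indeed, $s\otimes\sigma$ determines the line subbundle of $F$ generated by $s$. The zero divisor of $s$ is one of the finitely many effective divisors contained in the zero divisor of $s\otimes\sigma$. These two data determine $A$ and $[s]$, and then $[\sigma]$.

So the image of $Z$ is a projective variety of dimension at least $c$. The kernel of the map $\Lambda$ in \eqref{conormal} has codimension at most $c$. Hence $\Lambda(s\otimes\sigma)=0$ for some point of $Z$. The diagonal entries of $s\otimes\sigma$ are the $\omega_\alpha$, so this pair is critical. This contradicts $W'\cap\SC_t=\emptyset$, and proves the claim.

The claim holds for every $t\in B$. Together with Proposition \ref{prop:half}, it gives
$$
(N-c)+(g-\eps-c)\leq\dim\SC\leq g+N/2 .
$$
Therefore $4c\geq N-2\eps$.
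\end{proof}

\subsection{Moving the curve}\label{sec:curve}

Now let $B$ have codimension $c$ in $\ST$, and fix $t\in B$. The connection $\nabla_t$ defines the second fundamental form
$$
S\,:\,\mathrm T_X(-D)\longrightarrow V .
$$
It is nonzero by irreducibility. Let $L\subset V$ be the line subbundle generated by its image.

\begin{lemma}\label{lem:curve}
\mbox{}
\begin{enumerate}
\item The map $\HH^1(X,L)\to\HH^1(X,V)$ has rank at most $c$.
\item If $\mu_{\max}(V)\leq0$, then $c\geq g-\rk V$.
\item If $c=0$, then every section of $V^*\otimes K$ annihilates $L$. Moreover, for general $y\in X$ there is a section $\phi_y$ of $V(y)$ whose residue spans $L_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A class $v\in\HH^1(X,\mathrm T_X(-D))$ deforms the pointed curve together with the coordinates $z$ modulo $z^{n_i}$. Keeping the times constant, we obtain a tangent vector to $\ST$ that depends linearly on $v$. It has local lifts $\xi_j$ to $\mathrm T\SX|_X$ that are tangent to the sections $p_i$ and for which all $\xi_j(q_\alpha)$ are holomorphic. The differences $\xi_j-\xi_{j'}$ can be taken to be any given cocycle representing $v$.

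By \eqref{normal}, the operators $\nabla_{\xi_j}$ have no poles. If the vector is tangent to $B$, they induce local holomorphic sections $\phi_j$ of $V$, and
$$
\phi_j-\phi_{j'}=S(\xi_j-\xi_{j'}).
$$
Thus $S$ kills a subspace of $\HH^1(X,\mathrm T_X(-D))$ of codimension at most $c$. Since $\HH^1(X,\mathrm T_X(-D))$ maps onto $\HH^1(X,L)$, this proves (1).

The first assertion of (3) follows by Serre duality. For the second, cover $X$ by $X\setminus\{y\}$ and a disk around $y$, and take as cocycle a vector field with a simple pole at $y$. Let $\phi_y$ be the resulting section over $X\setminus\{y\}$.

For (2), put $\ell=-\deg L$. By (1),
$$
c\geq h^1(L)-h^0(V/L)\geq g-1+\ell-h^0(V/L).
$$
Let $U\subset V/L$ be the subsheaf generated by the global sections. Its inverse image in $V$ has nonpositive degree, so $\deg U\leq\ell$. As $U$ contains a trivial subsheaf of the same rank, we have $h^0(U)\leq\deg U+\rk U\leq\ell+\rk V-1$.
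\end{proof}

The map in (1) need not be injective when $\rk V>1$. This is the point at which the proofs in \cite{BHH1,BHH2} break down; see \cite{LL}.

\section{The non-stable locus}

\subsection{Codimension}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
Take an irreducible component of $\SY\cap T$ or of $\SY'\cap T$. Over a smooth open subset $B$ of it, choose a family $\SF$ of extremal subbundles. Choose $n$ with $|d-nr|=\delta$. In the notation of Proposition \ref{prop:main} we have $a-b=d-nr$.

If $\delta=0$, then $a=b\geq0$, so $\eps\leq2$. On $\SY$ we have $a=b\geq1$, so $\eps=0$.

If $d-nr=\delta>0$, then $a\geq k\delta/r>0$, and
\begin{equation}\label{plus}
\eps=\max\{0,\,\delta+1-a\}\leq\delta .
\end{equation}
If $d-nr=-\delta<0$, then $b\geq(r-k)\delta/r>0$, and
\begin{equation}\label{minus}
\eps=\max\{0,\,\delta+1-b\}\leq\delta .
\end{equation}
In each case Proposition \ref{prop:main} gives the stated bound.
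\end{proof}

\begin{corollary}\label{cor:uniform}
If $\delta=0$, then $\SY'$ has codimension at least $\frac12\sqrt g-2$ in $\ST$, for every rank.
\end{corollary}

\begin{proof}
Let $c$ be the codimension of a component. We may assume that $c<g-1$. Theorem \ref{thm:codim} then gives $r\leq N\leq4(c+1)$. For an extremal subbundle we have $\mu_{\max}(V)\leq0$, by \eqref{extremal}. Lemma \ref{lem:curve}(2) now gives $g\leq c+r^2/4\leq4(c+2)^2$.
\end{proof}

\subsection{The general member}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that $\SY'$ contains a nonempty open set $B\subset\ST$. After shrinking $B$, choose a family $\SF$ of extremal subbundles over it. We apply Proposition \ref{prop:main}, with $c=0$, on a fiber that meets $B$.

\medskip
\noindent\emph{Step 1: reduction to rank at most four.}
If $\delta=0$, the case $\eps=0$ is excluded, so $\mu(F)=\mu(E)$. If moreover $g\geq2$, the proposition gives $N\leq4$.

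If $1\leq\delta\leq g$, the proposition gives
$$
N\leq2\eps\leq2\delta\leq r\leq N .
$$
Hence $N=r$ and $\eps=\delta=r/2$. There are then two choices of $n$, and equality must hold in both \eqref{plus} and \eqref{minus}. Let $n$ be the smaller choice. The first equality says that $a=1$, so that $b=1-r/2$. Replacing $n$ by $n+1$ adds $r-k$ to $b$, so the second equality says that $k=r/2$. Since $1=a\geq k/2$, either $r=2$, or $r=4$ and $\mu(F)=\mu(E)$.

If $r=2$, then $V=L$, and Lemma \ref{lem:curve}(1) gives $h^1(L)=0$. As $\deg L\leq0$, this forces $g=1$ and $\deg L=0$.

In all cases $\mu(F)=\mu(E)$, which proves (1). We have also proved (2), except when
$$
r\in\{3,4\},\qquad N=r,\qquad \delta\in\{0,2\}.
$$
In the remaining steps we assume these conditions and $g\geq2$. There is then a single irregular point $p$, of order two. We show that no such family has a nonzero proper subbundle $\SF$ of slope $\mu(E)$ over an open set $B$. Suppose that one exists. We shrink $B$ freely. By (1) we may assume that $E_t$ is semistable, so that $V$ is semistable of degree zero.

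\medskip
\noindent\emph{Step 2: residues at $p$.}
Identify the fiber of $E_t$ at $p$ with $\C^r$, using the $e_\alpha$. Suppose that $F_p$ lies in a coordinate hyperplane for all $t$. Then $\SF$ destabilizes a family $\SE[u]$ of degree $d-1$. That family has $\delta=1$, so this contradicts Step 1. We may thus assume that $F_p$ lies in no coordinate hyperplane. Applying the same argument to $Q^*\subset E_t^*$, we may assume that $F_p$ contains no $e_\alpha$.

A diagonal matrix $h$ is a tangent vector to $T$. It gives a section $\phi_h$ of $V(p)$, whose residue $R(h)$ is the composition
$$
F_p\longrightarrow\C^r\stackrel{h}{\longrightarrow}\C^r\longrightarrow Q_p .
$$
The kernel of $R$ is the algebra of diagonal matrices preserving $F_p$. If it contains more than the scalars, it contains a nontrivial idempotent. Then $F_p$ is \emph{split}: for some partition of the indices into nonempty sets $I$ and $I'$,
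$$
F_p=(F_p\cap\C^I)\oplus(F_p\cap\C^{I'}).
$$
Both summands are nonzero and proper. So splitting forces $r=4$ and $k=|I|=2$. If $F_p$ is not split, the image of $R$ has dimension $r-1$.

\medskip
\noindent\emph{Step 3: the cases $k=1$ and $k=r-1$.}
Here $\rk V=r-1$, so the global sections of $V(p)$ generate it at $p$. Choose sections that form a basis at $p$. Since $\deg V(p)>0$, their determinant vanishes at some point $x\neq p$. So a nonzero section of $V(p)$ vanishes at $x$, and this gives an inclusion $\SO_X(x-p)\subset V$. The quotient is again a semistable bundle of degree zero with the same generation property.

By induction, $V$ is an iterated extension of nontrivial line bundles of degree zero. As $g\geq2$, it follows that $\HH^0(X,V(y))=0$ for general $y$. This contradicts Lemma \ref{lem:curve}(3).

\medskip
\noindent\emph{Step 4: the case $r=4$, $k=2$; we may assume that $F_p$ is not split.}
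By Step 3 we may assume that $F$ and $Q$ are stable. Then $V$ is polystable, by the theorem of Narasimhan and Seshadri \cite{NS}. By Lemma \ref{lem:curve}(1), $L$ is not a direct summand of $V$. Hence $\ell=-\deg L\geq1$.

Suppose that $F_p$ is split along $I,I'$ for all $t$. Consider the six formal Pl\"ucker coordinates of $\SF$. The coordinates $P_I$ and $P_{I'}$ vanish at $p$, and the other four do not.

Suppose first that $P_I$ is not identically zero, and let $v$ be its order for general $t$. Replace $\SE$ by $\SE[u]$, where $u=v$ on $I$ and $u=0$ on $I'$. Replace $\SF$ by its intersection with $\SE[u]$. The degrees drop by $2v$ and $v$ respectively, so the slopes remain equal. Five Pl\"ucker coordinates are now nonzero at $p$, so the new $F_p$ is not split. Everything said so far applies to the new family, and we continue with it. The same works if $P_{I'}$ is not identically zero.

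If both vanish identically, the completion of $\SF$ along $p$ is itself split along $I,I'$. The connection \eqref{normal} respects this splitting. So the sections $\phi_y$ constructed in Lemma \ref{lem:curve} are formally block diagonal at $p$, with two blocks of size one. They therefore generate a subbundle $V'\subset V$ of rank at most two, which contains $L$. The map $\HH^1(X,L)\to\HH^1(X,V')$ is zero, because it kills the classes defined by the residues of the $\phi_y$, and these classes span $\HH^1(X,L)$. Consequently
$$
h^0(V'/L)\geq h^1(L)\geq\ell+1 .
$$
But $V'/L$ is zero or a line bundle of degree at most $\ell$. As $\ell\geq1$ and $g>0$, this is impossible.

\medskip
\noindent\emph{Step 5: conclusion.}
The image of $R$ is now a hyperplane in $V_p$. Write $V$ as a direct sum of stable bundles. Choose a summand $V_0$ to which $L$ projects nontrivially, and let $\nu$ be its rank. By Lemma \ref{lem:curve}(3), all sections of $V_0^*\otimes K$ lie in a subbundle $U$ of rank $\nu-1$. By the residue theorem, their values at $p$ annihilate the image of $R$, so these values span at most a line. Riemann--Roch now gives
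\begin{equation}\label{count}
h^0(U)\geq\nu(g-1),\qquad h^0(U(-p))\geq\nu(g-1)-1 .
\end{equation}
In particular $\nu\geq2$.

Suppose that $g=2$. Then $V_0^*\otimes K(-p)$ is stable of slope $1$ and rank at least two, so its nonzero sections vanish nowhere. By \eqref{count}, the bundle $U(-p)$ is trivial. Hence $h^0(U)=\nu-1$, which contradicts \eqref{count}.

Suppose that $g\geq3$, and choose $t$ so that $X$ is not hyperelliptic. The determinants $\det\phi_h$ are sections of one line bundle of degree two. They are therefore proportional, and have a common zero $x$. A linear space of singular $2\times2$ matrices has dimension at most two, so some nonzero $\phi_h$ vanishes at $x$. Thus $V$ contains $\SO_X(x-p)$ and is not stable. It follows that $\nu\leq3$.

Let $U'\subset U(-p)$ be the subsheaf generated by the global sections, and let $\nu'$ be its rank, so that $1\leq\nu'\leq\nu-1\leq2$. Its Harder--Narasimhan slopes lie in $[0,2g-3)$. Clifford's theorem \cite[Theorem 2.1]{BGN} says that $h^0\leq\frac12\deg+\rk$ for semistable bundles with slope in $[0,2g-2]$. Applying it to the graded pieces of $U'$ gives
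$$
h^0(U(-p))\leq\frac{\nu'(2g-3)-1}{2}+\nu'=\nu'(g-1)+\frac{\nu'-1}{2}.
$$
Since the left side is an integer, it is at most $(\nu-1)(g-1)$. For $g\geq3$ this contradicts \eqref{count}.
\end{proof}

\subsection{An example}\label{sec:example}

\begin{proposition}
For all $g\geq1$ and $e\geq1$, there is a connection satisfying our assumptions with $r=2$, $\delta=0$ and $N=4e$, such that on the fiber $T$ through it
$$
\codim_T(\SY\cap T)=\min\{g+1,\,N/4\}.
$$
\end{proposition}

\begin{proof}
Let $\pi:X\to\mathbb P^1$ be a double cover of genus $g$, unramified over $0$, $1$ and $\infty$. On the trivial bundle of rank two over $\mathbb P^1$, consider the connection
$$
\mathrm d+\left[\begin{pmatrix}1&0\\0&-1\end{pmatrix}x^{e-1}
+\begin{pmatrix}0&1\\0&0\end{pmatrix}\frac1x
+\begin{pmatrix}0&1/3\\1/3&0\end{pmatrix}\frac1{x-1}\right]\mathrm dx .
$$
Its exponents are zero at $0$ and $\infty$, and $\pm1/3$ at $1$. An invariant line subbundle would have degree $\pm1/3$, so the connection is irreducible. Its local monodromy at $0$ is a nontrivial unipotent. Hence an invariant line subbundle of its pullback to $X$ would be unique, and would descend to $\mathbb P^1$. So the pullback is irreducible too.

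An elementary modification at $1$, along an eigenline of the residue, gives a connection with the same pole orders on $E'\cong\SO\oplus\SO(-1)$. Let $E=\pi^*E'$. It has degree $-2$, and two irregular poles of order $e+1$. Thus $\delta=0$ and $N=4e$.

Deform $E'$ along its $2e$ times. All the resulting bundles have odd degree, so they are unstable, and so are their pullbacks. Tensor these pullbacks with the isomonodromic deformation of the trivial rank one connection that has $e$ times at one of the two points over $\infty$. This yields a submanifold of $\SY\cap T$ of dimension $3e$. So the codimension is at most $e$.

Next, write $E=\SO_X\oplus M$, where $\deg M=-2$. We have $h^0(M)=0$ and $h^1(M)=g+1$. By the deformation theory of the Quot space, the subbundle $\SO_X$ extends along a germ of codimension at most $g+1$ in $T$. So the codimension of $\SY\cap T$ is also at most $g+1$. Theorem \ref{thm:codim} gives the opposite inequality.
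\end{proof}

\end{document}
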